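\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cost}{\mathrm{cost}}
\newcommand{\rate}{\mathrm{rate}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\nm}[1]{\langle #1\rangle}

\title{The Dual Chain of a tANS Code\\ with Applications to Redundancy and Table Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the redundancy of tabled asymmetric numeral systems (tANS), the entropy coders inside Zstandard and LZFSE. Duda conjectured that a well-built tANS code with $L$ states comes within $O(L^{-2})$ bits per symbol of the entropy of a fixed memoryless source. The best bound proved so far is $O(L^{-1})$.

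We associate a \emph{dual Markov chain} with every symbol spread and show that the redundancy is exactly its average cost, where the cost of a state is a Kullback--Leibler divergence.

The paper has two parts. The first proves that Duda's own initialization has redundancy $O(L^{-2}\sum_s 1/p_s)$, which establishes the conjectured rate. The bound is tight up to an absolute constant, and for every non-dyadic source the best spread has redundancy $L^{-2+o(1)}$. The second part treats the problem of finding the best spread with given symbol counts, for which only heuristics and exhaustive search were known. We prove that this problem is NP-hard. On the other hand, if the states of a symbol need not be used in increasing order, a tANS table at least as good as the best spread can be built in polynomial time.
\end{abstract}

\section{Introduction}

A memoryless source emits symbols from an alphabet of size $\sigma\ge2$. Symbol $s$ has probability $p_s>0$, and the entropy is $H=-\sum_s p_s\log p_s$. All logarithms are binary.

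A tANS encoder \cite{Duda09,Duda13} is a finite automaton with $L$ states. It is specified by a \emph{symbol spread}, a word of length $L$ in which each symbol $s$ appears a prescribed number $L_s$ of times. The source turns the automaton into a Markov chain. The long-run number of bits written per symbol is the \emph{rate}, and the rate minus $H$ is the \emph{redundancy}. Two basic questions about these codes have remained open.

The first is how quickly the redundancy falls as $L$ grows. On the basis of experiments and a heuristic calculation, Duda \cite{Duda13} conjectured that it falls like $L^{-2}$. Yokoo and Dub\'e \cite{YD19} showed, under some assumptions, that it tends to zero. Kosolobov \cite{Kos} proved the bound $O(\sigma/L)$, apart from the loss incurred by rounding $p_s$ to $L_s/L$. He also showed, using alphabets with $\sigma\approx L/3$, that the uniform version $O(\sigma/L^2)$ of the conjecture is false. Yamamoto and Iwata \cite{YI26} proved that the best tANS code for a fixed source has redundancy $O(1/L)$. Steiner, De Vita and Bezati \cite{SDB} built spreads whose prefixes have divergence $O(L^{-2})$ from the source, but that estimate was not known to bound the redundancy of the automaton.

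The second question is how to find the best spread. Duda \cite{Duda21} remarked that this seems to need exponential time. The known methods are heuristics, based on repeated sorting by stationary probability \cite{DY19,Duda21} or on local search \cite{Blanes,Pieprzyk}.

Both questions are difficult for the same reason. The rate depends on the stationary distribution of the encoder, which is irregular and has no known closed form. We avoid having to estimate it. Its cumulative sums turn out to satisfy the average-cost equation of a second Markov chain, the \emph{dual chain}, and they cancel when that equation is averaged. This leads to the following results.

\begin{itemize}
\item If $L\ge 1/\min_s p_s$, then Duda's ``precise initialization'' has redundancy at most $9L^{-2}\sum_s1/p_s$ (Theorem \ref{thm:upper}).
\item There are sources on which no spread beats this bound by more than an absolute constant factor (Theorem \ref{thm:tight}). For nearly uniform sources the correct worst-case order is therefore $\sigma^2/L^2$.
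\item For every fixed source whose probabilities are not all powers of $2$, the least redundancy of a spread is $L^{-2+o(1)}$ (Theorem \ref{thm:exponent}).
\item Finding the best spread for given $p_s$ and $L_s$ is NP-hard (Theorem \ref{thm:np}). Its rate can nevertheless be matched in polynomial time by a tANS table in the slightly wider sense of \cite{YI26} (Theorem \ref{thm:alg}).
\end{itemize}

Part 1, Sections \ref{sec:defs}--\ref{sec:proofs1}, answers the first question. Section \ref{sec:defs} defines the codes and their dual chains. Section \ref{sec:main} states two lemmas and derives the redundancy bounds from them, and Section \ref{sec:proofs1} proves the lemmas.

Part 2, Sections \ref{sec:alg}--\ref{sec:np}, answers the second. Section \ref{sec:alg} describes the algorithm, Section \ref{sec:proofs2} proves the two lemmas behind it, and Section \ref{sec:np} gives the hardness proof. Section \ref{sec:conc} lists some remaining problems.

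All of our bounds concern the expected rate for a memoryless source. They do not replace the bounds of \cite{Kos} for individual sequences.

\section{tANS Codes}
\label{sec:defs}

\subsection{Tables, Spreads and Rates}

\begin{definition}
Fix positive integer \emph{counts} $L_s$ and set $L=\sum_sL_s$.
\begin{itemize}
\item[(a)] The \emph{states} are the elements of $I=\{L,\ldots,2L-1\}$.
\item[(b)] The \emph{cells} are the $L$ pairs $(s,y)$ with $L_s\le y<2L_s$.
\item[(c)] A \emph{table} is a bijection $C$ from cells to states. The states $C(s,y)$ are said to \emph{belong} to $s$.
\item[(d)] A table is a \emph{spread} if $C(s,y)$ increases with $y$ for every $s$.
\end{itemize}
\end{definition}

A spread is determined by the word that lists the symbols to which $L,\ldots,2L-1$ belong.

To encode $s$ in state $z$, the encoder computes
\[
k=k_s(z)=\lfloor\log(z/L_s)\rfloor ,
\]
writes the $k$ lowest bits of $z$, and moves to $C(s,\lfloor z/2^k\rfloor)$. The decoder undoes these steps in reverse order. It recovers $(s,y)$ from the state and appends bits to $y$ until the result lies in $I$. Neither procedure requires the table to be a spread.

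\begin{definition}
The \emph{cost} of a probability distribution $\pi$ on $I$ is
\[
\cost(\pi)=\sum_{z\in I}\pi(z)\sum_sp_sk_s(z).
\]
For a table $C$, $\rate(C)$ is the least cost of a stationary distribution of its encoder. We write $R(p,L)$ for the minimum of $\rate(C)-H$ over all counts with sum $L$ and all spreads $C$.
\end{definition}

{\em Note: An encoder may have several recurrent classes. Its rate is attained by starting in a cheapest one. For spreads, Theorem \ref{thm:exact} will show that the starting state is irrelevant.}

\subsection{Cumulative Functions and the Dual Chain}

\begin{definition}
Let $\calF$ be the set of functions $F:\{1,\ldots,2L\}\to\mathbb R$ that are nondecreasing on $\{L,\ldots,2L\}$ and satisfy
\[
F(2y)=F(y)+1\qquad(1\le y\le L).
\]
For $F\in\calF$ and $z\in I$, set $\pi_F(z)=F(z+1)-F(z)$.
\end{definition}

A function in $\calF$ is determined by its values on $I$. Since $F(2L)-F(L)=1$, $\pi_F$ is a probability distribution. Every distribution on $I$ arises in this way.

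\begin{definition}
Let $C$ be a spread and $x\in I$.
\begin{itemize}
\item Let $y_s(x)$ be $L_s$ plus the number of states $z<x$ that belong to $s$. Thus $\sum_sy_s(x)=x$.
\item The \emph{divergence} at $x$ is
\[
D(x)=\sum_sp_s\log\frac{p_s}{y_s(x)/x}.
\]
\item For an integer $1\le y<2L$, let $\nm{y}$ be the unique element of $I$ of the form $2^ky$.
\item The \emph{dual chain} of $C$ is the Markov chain on $I$ that draws $s$ with probability $p_s$ and moves from $x$ to $\nm{y_s(x)}$.
\end{itemize}
\end{definition}

{\em Comments: (i) The dual chain follows thresholds between states, as in Siegmund's duality for monotone chains \cite{Siegmund}. (ii) It splits an integer range among the symbols, keeps one piece and rescales. This is also how the range of a finite-precision arithmetic coder evolves; see \cite{HV}. (iii) The divergences $D(x)$ appear in Duda's heuristic estimate \cite{Duda13} and are bounded in \cite{SDB}.}

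\subsection{Precise Initialization}

Duda's \emph{precise initialization} \cite{Duda13} gives symbol $s$ the $L_s$ keys
\[
\frac{j+1/2}{L_s},\qquad 0\le j<L_s .
\]
It sorts all $L$ keys, breaking ties arbitrarily, and takes the resulting word of symbols as the spread.

\section{The Main Results}
\label{sec:main}

The results of Part 1 rest on Lemmas \ref{lem:balance} and \ref{lem:powers}. Both are proved in Section \ref{sec:proofs1}.

\begin{lemma}[Balance]
\label{lem:balance}
Let $F\in\calF$.
\begin{itemize}
\item[(a)] If the state has distribution $\pi_F$, the next encoding step uses cell $(s,y)$ with probability
\[
c_F(s,y)=p_s\bigl(F(y+1)-F(y)\bigr).
\]
\item[(b)] $\cost(\pi_F)=F(L)-\sum_sp_sF(L_s)$.
\item[(c)] If $\pi_F$ is stationary for the encoder of a spread, then
\[
F(x)-\sum_sp_sF(y_s(x))=\cost(\pi_F)\qquad\text{for every }x\in I .
\]
\end{itemize}
\end{lemma}

Part (b) is a rewriting of the usual formula for the rate \cite{DY19}. Part (c) says that this formula is only one of $L$ formulas for the same number. We now take the combination of them from which $F$ disappears.

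\begin{theorem}[Exact Redundancy]
\label{thm:exact}
Let $C$ be a spread and let $\omega$ be any stationary distribution of its dual chain. All stationary distributions of the encoder have the same cost, and
\[
\rate(C)-H=\sum_{x\in I}\omega(x)D(x).
\]
In particular, $\min_xD(x)\le\rate(C)-H\le\max_xD(x)$.
\end{theorem}

\begin{proof}
Take any $F\in\calF$ and set $G(y)=F(y)-\log y$. Then $G(y)=G(\nm y)$. Since $\sum_sp_s\log(x/y_s(x))=H+D(x)$,
\[
F(x)-\sum_sp_sF(y_s(x))=H+D(x)+\Bigl[G(x)-\sum_sp_sG(\nm{y_s(x)})\Bigr].
\]
The bracket has mean zero under $\omega$. Hence, for every $F\in\calF$,
\begin{equation}
\label{eq:average}
\sum_{x\in I}\omega(x)\Bigl(F(x)-\sum_sp_sF(y_s(x))\Bigr)=H+\sum_{x\in I}\omega(x)D(x).
\end{equation}
When $\pi_F$ is stationary, the left side is $\cost(\pi_F)$ by Lemma \ref{lem:balance}(c).
\end{proof}

As an example, let $p_a=3/4$ and $p_b=1/4$, and take the spread $abaa$ on the states $4,5,6,7$. The encoder has stationary distribution $(36,28,27,21)/112$, which has cost $23/28$. The dual chain has $\omega(4)=4/7$ and $\omega(6)=3/7$. Here $H=2-\frac34\log3$, $D(4)=0$ and $D(6)=\frac74\log3-\frac{11}4$, so $H+\frac37D(6)=23/28$ as well.

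\subsection{The Upper Bound}

\begin{corollary}
\label{cor:disc}
Let $C$ be a spread with $|y_s(x)-xL_s/L|\le\Delta_s$ for all $s$ and all $x\in I$. Set $\delta_s=|p_sL-L_s|$. Then
\[
\rate(C)-H\le\frac{\log e}{L}\sum_s\frac{\Delta_s^2+\Delta_s\delta_s+\delta_s^2}{L_s}.
\]
\end{corollary}

\begin{proof}
Fix $x\in I$ and write $y_s=y_s(x)$, $q_s=L_s/L$ and $d_s=q_sx-y_s$. Since $\ln t\le t-1$,
\[
\frac{D(x)}{\log e}=\sum_sp_s\ln\frac{p_s}{q_s}+\sum_sp_s\ln\frac{q_sx}{y_s}
\le\sum_s\frac{(p_s-q_s)^2}{q_s}+\sum_s\frac{p_sd_s}{y_s}.
\]
The first sum on the right equals $\sum_s\delta_s^2/(LL_s)$. Because $\sum_sd_s=0$, the second equals
\[
\sum_sd_s\Bigl(\frac{p_s}{y_s}-\frac1x\Bigr)
=\sum_s\Bigl(\frac{d_s^2}{xy_s}+\frac{d_s(p_s-q_s)}{y_s}\Bigr)
\le\sum_s\frac{\Delta_s^2+\Delta_s\delta_s}{LL_s}.
\]
Now apply Theorem \ref{thm:exact}.
\end{proof}

\begin{theorem}
\label{thm:upper}
Suppose $|L_s-p_sL|\le1$ for all $s$, and let $C$ be given by precise initialization. Then
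\[
\rate(C)-H\le\frac{3\log e}{L}\sum_s\frac1{L_s}.
\]
The factor $3$ may be dropped if $p_s=L_s/L$ for all $s$. If $L\ge1/\min_sp_s$ and each $L_s$ is $p_sL$ rounded up or down, then
\[
R(p,L)\le\rate(C)-H\le\frac{9}{L^2}\sum_s\frac1{p_s}.
\]
\end{theorem}

\begin{proof}
Consider the first $N=x-L$ letters of the spread, and let $n_s$ of them be $s$. Let $\tau$ be the key of the last one, with $\tau=0$ if $N=0$. These letters include all keys below $\tau$ and none above it, so $|n_s-\tau L_s|\le1/2$. Summing over $s$ gives $|N-\tau L|\le\sigma/2$. Therefore
\[
|y_s(x)-xL_s/L|=|n_s-NL_s/L|\le\Delta_s:=\tfrac12(1+\sigma L_s/L).
\]
Put $S=\sum_s1/L_s$. By Cauchy--Schwarz, $\sigma^2/L\le S$, and so
\[
\sum_s\Delta_s^2/L_s\le\tfrac12\bigl(S+\sigma^2/L\bigr)\le S .
\]
The first two claims follow from Corollary \ref{cor:disc} and $\Delta_s\delta_s\le(\Delta_s^2+\delta_s^2)/2$.

If every $p_sL\ge1$, these numbers can be rounded to positive integers $L_s$ with sum $L$, and any such rounding has $L_s\ge p_sL/2$. The last claim follows since $6\log e<9$.
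\end{proof}

\subsection{The Lower Bounds}

The dependence on $p$ in Theorem \ref{thm:upper} cannot be improved in general.

\begin{theorem}
\label{thm:tight}
Split an alphabet of even size into pairs. Let $u$ be a distribution that is constant on each pair and has $u_s\ge2/L$ for all $s$. Obtain $p$ by moving mass $1/(8L)$ from one symbol of each pair to the other. Then
\[
R(p,L)\ge\frac{2^{-13}}{L^2}\sum_s\frac1{p_s}.
\]
\end{theorem}

\begin{proof}
Fix a spread, a state $x$ and a pair $\{s,s'\}$. The difference $|p_sx-p_{s'}x|=x/(4L)$ lies in $[1/4,1/2)$, while $y_s(x)-y_{s'}(x)$ is an integer. So one symbol of the pair, say $s$, has $|y_s(x)-p_sx|\ge1/8$. Then $|y_s(x)/x-p_s|\ge\gamma:=1/(16L)$. As $p_s+\gamma\le2u_s$ and $p_s,p_{s'}\ge u_s/2$,
\[
\Bigl(\sqrt{p_s}-\sqrt{y_s(x)/x}\Bigr)^2\ge\frac{\gamma^2}{4(p_s+\gamma)}
\ge\frac{2^{-11}}{L^2u_s}\ge\frac{2^{-13}}{L^2}\Bigl(\frac1{p_s}+\frac1{p_{s'}}\Bigr).
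\]
The divergence of $p$ from any distribution $q$ is at least $\sum_s(\sqrt{p_s}-\sqrt{q_s})^2$. Summing over the pairs thus bounds every $D(x)$ from below, and Theorem \ref{thm:exact} finishes the proof.
\end{proof}

Let $\sigma$ be even with $4\le\sigma\le L/2$. The uniform $u$ gives $R(p,L)=\Theta(\sigma^2/L^2)$. Taking $u_s=2/L$ on all but one pair gives $R(p,L)=\Theta(\sigma/L)$. So the earlier bound $O(\sigma/L)$ is the right one when most symbols are rare.

The sources in Theorem \ref{thm:tight} vary with $L$. For a fixed source, the dual chain could conceivably stay among states $x$ at which every $p_sx$ is very close to an integer. This does happen when $L$ and all the $p_s$ are powers of $2$. The next lemma will rule it out for all other sources.

\begin{definition}
Fix $\varepsilon>0$. A real number $t>0$ is \emph{good} if, for some integer $k$, $2^kt$ is within $L^{-\varepsilon}$ of an element of $I$.
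\end{definition}

\begin{lemma}
\label{lem:powers}
Let $\varepsilon>0$, and let $\theta>0$ have irrational logarithm. If $L$ is large enough, there is no $t>0$ such that $t\theta^j$ is good for all integers $0\le j\le\log^2L$.
\end{lemma}

\begin{theorem}
\label{thm:exponent}
If some $p_s$ is not an integer power of $2$, then $R(p,L)=L^{-2+o(1)}$ as $L\to\infty$.
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{thm:upper}.

For the lower bound, note first that some $\theta=p_v$ has irrational logarithm. Otherwise there is a $b$ such that each $p_s$ is an integer power of $2$ times $2^{j_s/b}$, with $0\le j_s<b$. The numbers $2^{j/b}$, $0\le j<b$, are linearly independent over $\mathbb Q$. So $\sum_sp_s=1$ would force every $j_s=0$.

Fix $\varepsilon>0$. Suppose that, for arbitrarily large $L$, some spread has redundancy at most $L^{-2-6\varepsilon}$. Let $\err(x)=\max_s|y_s(x)-p_sx|$. Pinsker's inequality gives $D(x)\ge\err(x)^2/(4L^2)$. Run the dual chain $X_0,X_1,\ldots$ from $X_0\sim\omega$. By Theorem \ref{thm:exact} and Cauchy--Schwarz,
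\[
\EE\,\err(X_i)\le2L^{-3\varepsilon}\qquad\text{for all }i.
\]

Let $P_n$ be the product of the probabilities of the first $n$ symbols drawn. For some integer $k$,
\[
X_n=2^kX_0P_n\prod_{i<n}(1+\rho_i),\qquad|\rho_i|\le\frac{\err(X_i)}{L\min_sp_s}.
\]
If $\sum_{i<n}\err(X_i)\le L^{-2\varepsilon}$, then $|2^kX_0P_n-X_n|=O(L^{-2\varepsilon})$, with a constant that depends only on $p$. For large $L$, Markov's inequality therefore gives
\begin{equation}
\label{eq:bad}
\Pr[X_0P_n\text{ is not good}]\le2nL^{-\varepsilon}\qquad\text{for all }n.
\end{equation}

Set $J=\lceil\log^2L\rceil$ and $n=J^3$. Let $a=(a_s)$ count the occurrences of each symbol among the first $n$, and let $M_n$ be its multinomial distribution. The vector $a$ determines $P_n$ and is independent of $X_0$. Let $E$ be the event $a_v\le\theta n-J$. Since $J=o(\sqrt n)$, the central limit theorem gives $\Pr[E]\to1/2$.

Let $a^{(j)}$ be $a$ with $j$ added to $a_v$. On $E$, for $0\le j\le J$,
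\[
\frac{M_n(a)}{M_{n+j}(a^{(j)})}=\prod_{i=1}^j\frac{a_v+i}{\theta(n+i)}\le1 .
\]
Together with (\ref{eq:bad}), this shows that
\[
\Pr[E\text{ holds and }X_0P_n\theta^j\text{ is not good}]
\le\Pr[X_0P_{n+j}\text{ is not good}]\le2(n+J)L^{-\varepsilon}.
\]
The sum of these bounds over $0\le j\le J$ is $o(1)$. Hence some value $t$ of $X_0P_n$ makes all of $t,t\theta,\ldots,t\theta^J$ good. This contradicts Lemma \ref{lem:powers}.
\end{proof}

\section{Proofs of Lemmas \ref{lem:balance} and \ref{lem:powers}}
\label{sec:proofs1}

\subsection{Proof of Lemma \ref{lem:balance}}

\begin{proof}
The \emph{prefixes} of a state $z$ are the positive numbers $\lfloor z/2^i\rfloor$, $i\ge0$. For $1\le y<2L$, let $B_y$ be the set of states that have $y$ as a prefix. We claim that
\begin{equation}
\label{eq:block}
\pi_F(B_y)=F(y+1)-F(y).
\end{equation}
If $y\ge L$ then $B_y=\{y\}$, and this is the definition of $\pi_F$. If $y<L$ then $B_y$ is the disjoint union of $B_{2y}$ and $B_{2y+1}$. By downward induction its mass is $F(2y+2)-F(2y)=F(y+1)-F(y)$.

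Each state $z$ has exactly one prefix in $[L_s,2L_s)$, namely $\lfloor z/2^{k_s(z)}\rfloor$. So cell $(s,y)$ is used exactly when the symbol is $s$ and the state lies in $B_y$. This proves (a).

Next, $k_s(z)$ is the number of prefixes of $z$ in $[L_s,L)$. By (\ref{eq:block}), its mean under $\pi_F$ is
\[
\sum_{y=L_s}^{L-1}\pi_F(B_y)=F(L)-F(L_s).
\]
Averaging over $s$ proves (b).

Finally, in a spread, $C(s,y)<x$ if and only if $y<y_s(x)$. By stationarity, the current state and the next state are equally likely to be less than $x$. With (a), this says that
\[
F(x)-F(L)=\sum_sp_s\bigl(F(y_s(x))-F(L_s)\bigr).
\]
Rearranging and using (b) proves (c).
\end{proof}

\subsection{Proof of Lemma \ref{lem:powers}}

The proof uses the device, familiar from the study of Pisot numbers, that integers close enough to a geometric sequence must satisfy an exact linear recurrence.

\begin{proof}
Choose $\delta\in(0,1/4)$ with $(4\delta)^{\varepsilon/4}\le1/4$. Since $\log\theta$ is irrational, there are integers $a$ and $b\ge1$ with
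\[
\varphi:=2^a\theta^b\in(1,1+\delta).
\]
Let $h$ be the least integer with $\varphi^h\ge2$, so that $\varphi^h<4$. None of these constants depends on $L$.

Put $d=\lfloor(\varepsilon/4)\log L\rfloor$. As $L\to\infty$,
\begin{equation}
\label{eq:small}
L(4\delta)^d\to0\qquad\text{and}\qquad12^dL^{-\varepsilon}\to0 .
\end{equation}
Also $bhd\le\log^2L$ for large $L$.

Suppose that $t$ exists. The multiple witnessing that a number is good lies in $[L/2,2L]$. Let $\xi\in[2L,8L]$ be four times the witness for $t$. For $0\le j\le hd$, the number $\xi\varphi^j$ is the witness for $t\theta^{bj}$ times a power of $2$, and that power lies between $1$ and $16\varphi^j$. So there are integers $z_j$ with
\[
|z_j-\xi\varphi^j|\le16\varphi^jL^{-\varepsilon}\qquad(0\le j\le hd).
\]

For $0\le j\le hd-d$ we have $\varphi^j\le4^d$, and hence
\[
\Bigl|\sum_{i=0}^d(-1)^{d-i}\binom diz_{j+i}\Bigr|
\le\varphi^j\bigl(\xi(\varphi-1)^d+16(1+\varphi)^dL^{-\varepsilon}\bigr)
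\le8L(4\delta)^d+16\cdot12^dL^{-\varepsilon}.
\]
The left side is an integer, so by (\ref{eq:small}) it is $0$ for large $L$. Thus $z_0,\ldots,z_{hd}$ are consecutive values of a polynomial of degree less than $d$. Their $d$-th difference with step $h$ must then vanish too. But
\[
\sum_{i=0}^d(-1)^{d-i}\binom diz_{hi}
\ge\xi(\varphi^h-1)^d-16(1+\varphi^h)^dL^{-\varepsilon}
\ge2L-16\cdot5^dL^{-\varepsilon}>0 .\qedhere
\]
\end{proof}

\section{A Polynomial Time Algorithm for Table Design}
\label{sec:alg}

Part 2 turns from estimating the rate to minimizing it. The input consists of rational probabilities $p_s$ and counts $L_s$. A table has $L$ entries, so ``polynomial'' will mean polynomial in $L$ and in the number of bits of the $p_s$.

\subsection{The Spread Polyhedron}

A spread chooses, at each $x$, a way of writing $x=\sum_sy_s$. These choices have to be nested as $x$ grows. We drop that requirement and also allow the choices to be random.

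\begin{definition}
For $F\in\calF$ and $L\le x\le2L$, let
\[
TF(x)=\max\ \sum_sp_s\,\EE F(Y_s),
\]
where the maximum is over random variables $Y_s\in\{L_s,\ldots,2L_s\}$ with $\sum_s\EE Y_s=x$. The \emph{spread polyhedron} is
\[
\HH=\{(F,r)\in\calF\times\mathbb R\ :\ r\le F(x)-TF(x)\text{ for all }x\in I\},
\]
and its \emph{height} is $r^*=\sup\{r:(F,r)\in\HH\}$.
\end{definition}

This is the linear program of an average-cost decision process \cite{Manne}. Golin and Patupat \cite{GP} construct optimal AIFV-$m$ codes by finding a highest point of such a polyhedron and then recovering a code from tight constraints. We use the same technique. Here the recovery needs a rounding step, because the relaxed choices do not form a code.

The following properties of $T$ will be needed.

\begin{enumerate}
\item[(T1)] $T$ preserves order, commutes with adding a constant, and is convex in $F$. This is immediate from the definition.
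\item[(T2)] $TF(L)=\sum_sp_sF(L_s)$ and $TF(2L)=TF(L)+1$. Mixing two choices of the $Y_s$ shows that $TF$ is concave in $x$. By (\ref{eq:block}), $F$ is nondecreasing on its whole domain, so $TF$ is largest at $2L$ and is therefore nondecreasing. We may thus regard $TF$ as an element of $\calF$.
\item[(T3)] $TF(L+j)-TF(L)$ is at most the sum of the $j$ largest values of $c_F$. Indeed,
\[
\sum_sp_s\bigl(\EE F(Y_s)-F(L_s)\bigr)=\sum_{(s,y)}c_F(s,y)\Pr[Y_s>y],
\]
and the coefficients $\Pr[Y_s>y]$ lie in $[0,1]$ and add up to $j$.
\end{enumerate}

\begin{lemma}
\label{lem:height}
Every spread $C$ with the given counts has $\rate(C)\ge r^*$.
\end{lemma}

\begin{proof}
Let $(F,r)\in\HH$. The choice $Y_s=y_s(x)$ gives $F(x)-\sum_sp_sF(y_s(x))\ge r$ for all $x\in I$. Now use (\ref{eq:average}) and Theorem \ref{thm:exact}.
\end{proof}

The sorting heuristics of \cite{DY19,Duda21} try to make the stationary probabilities decrease along $I$. When they succeed, their output is a global optimum.

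\begin{corollary}
If the encoder of a spread has a nonincreasing stationary distribution, then no spread with the same counts has smaller rate.
\end{corollary}

\begin{proof}
Let the distribution be $\pi_F$, with cost $r$. By stationarity, $\pi_F$ is a rearrangement of $c_F$. So $F(L+j)-F(L)$ is the sum of the $j$ largest values of $c_F$. By (T3), (T2) and Lemma \ref{lem:balance}(b),
\[
F(x)-TF(x)\ge F(L)-TF(L)=r\qquad(x\in I).
\]
Hence $r\le r^*$, and Lemma \ref{lem:height} applies.
\end{proof}

\subsection{The Final Algorithm}

The algorithm has two steps, given by the next two lemmas. Their proofs are in Section \ref{sec:proofs2}. Recall that one probability vector \emph{majorizes} another if, for every $j$, its $j$ largest entries have at least as large a sum.

\begin{lemma}
\label{lem:fixed}
An $F\in\calF$ with $F=TF+r^*$ exists and can be found in polynomial time.
\end{lemma}

\begin{lemma}
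\label{lem:round}
Given a rational $F\in\calF$ such that $c_F$ majorizes $\pi_F$, a table $C$ with $\rate(C)\le\cost(\pi_F)$ can be found in polynomial time.
\end{lemma}

\begin{theorem}
\label{thm:alg}
Given $p$ and the counts, one can construct in polynomial time a table with those counts whose rate is at most that of every spread with those counts.
\end{theorem}

\begin{proof}
Take $F$ from Lemma \ref{lem:fixed}. By (T2), $F$ is concave on $\{L,\ldots,2L\}$, so $\pi_F$ is nonincreasing. Its $j$ largest entries therefore add up to
\[
F(L+j)-F(L)=TF(L+j)-TF(L).
\]
By (T3), $c_F$ majorizes $\pi_F$. Also $\cost(\pi_F)=F(L)-TF(L)=r^*$. Lemma \ref{lem:round} now gives a table of rate at most $r^*$, and Lemma \ref{lem:height} completes the proof.
\end{proof}

There are fewer than $L^{\sigma}$ choices of counts. For a fixed alphabet size, trying all of them gives a table of rate at most $H+R(p,L)$ in polynomial time.

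\section{Proofs of Lemmas \ref{lem:fixed} and \ref{lem:round}}
\label{sec:proofs2}

\subsection{Proof of Lemma \ref{lem:fixed}}

\begin{proof}
The definition of $TF(x)$ is a feasible and bounded linear program in the distributions of the $Y_s$. Its dual is
\[
TF(x)=\min\Bigl\{\lambda x+\sum_s\mu_s\ :\ \mu_s+\lambda y\ge p_sF(y)\text{ for all }s\text{ and }L_s\le y\le2L_s\Bigr\}.
\]
Introduce separate variables $\lambda,\mu_s$ for each $x\in I$. This exhibits $\HH$ as a projection of a rational polyhedron with $O(L^2)$ variables and constraints. Linear functions can therefore be optimized over $\HH$ in polynomial time. The set $\HH$ is nonempty, and its height is finite by Lemma \ref{lem:height}. So $r^*$ is attained and can be computed.

For each $a\in I$, compute an $F_a$ that minimizes $\sum_{x\in I}F(x)$ over
\[
Q_a=\{F:(F,r^*)\in\HH,\ F(a)=0\}.
\]
This set is nonempty by (T1). It is bounded because the values of $F$ on $I$ differ by at most $1$.

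Put $F_a'=TF_a+r^*$. Then $F_a'\in\calF$ and $F_a'\le F_a$. Hence $TF_a'+r^*\le F_a'$, that is, $(F_a',r^*)\in\HH$. If $F_a'(a)=0$, then $F_a'\in Q_a$, and minimality forces $F_a'=F_a$. In that case we output $F_a$.

It remains to see that this happens for some $a$. If not, then $F_a(a)-TF_a(a)>r^*$ for every $a$. By the convexity of $T$, the average $\bar F$ of the $F_a$ would have $\bar F(x)-T\bar F(x)>r^*$ for every $x\in I$. This contradicts the definition of $r^*$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:round}}

We use a lemma of Hardy, Littlewood and P\'olya \cite[Lemma 2.B.1]{MOA}. If $c$ majorizes $\pi$, and both have $L$ entries and are sorted in the same order, then $c$ can be turned into $\pi$ by at most $L-1$ steps of the following kind. A step replaces the vector by $(1-t)$ times itself plus $t$ times its image under a transposition, for some $t\in[0,1]$. The proof there is constructive. Each step moves mass between two entries until one of them reaches its target value, so all the entries keep a common denominator.

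\begin{proof}
Let $C_0$ be a table that sends the cells, in decreasing order of $c_F$, to the states, in decreasing order of $\pi_F$. Compute transpositions $\tau_1,\ldots,\tau_m$ of $I$ and weights $t_1,\ldots,t_m$, with $m<L$, that turn $c_F\circ C_0^{-1}$ into $\pi_F$.

Consider a randomized encoder. It makes one step with $C_0$ and then, for $i=1,\ldots,m$, applies $\tau_i$ to the state independently with probability $t_i$. By Lemma \ref{lem:balance}(a), $\pi_F$ is stationary for it. Let $\rho(t_1,\ldots,t_m)$ be the least cost of a stationary distribution of such an encoder. This is the value of a linear program of polynomial size, and initially $\rho\le\cost(\pi_F)$.

We claim that any $t_i\in(0,1)$ can be changed to $0$ or to $1$ without increasing $\rho$. Suppose $\tau_i$ exchanges $a$ and $b$, and let $w$ be the difference of the two corresponding unit column vectors. As a function of $t=t_i$, the transition matrix is
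\[
P_t=U(\mathrm{Id}-t\,ww^{\mathsf T})V
\]
for fixed stochastic matrices $U$ and $V$. So $P_t$ is $P_0$ plus $t$ times a matrix of rank at most one.

The recurrent classes of $P_t$ are the same for all $t\in(0,1)$. Let $K$ be a cheapest one at the current value of $t$, and let $\pi_t$ be the stationary distribution of $P_t$ on $K$. For $z\in K$, $\pi_t(z)$ is proportional to the principal minor of $\mathrm{Id}-P_t$ on $K\setminus\{z\}$. These minors are positive on $(0,1)$. By the rank condition they are affine in $t$.

Thus $\cost(\pi_t)$ is a ratio of two affine functions with positive denominator, and so is monotone on $(0,1)$. Let $t$ tend to an endpoint towards which the cost does not increase. Any limit point of $\pi_t$ is stationary for $P_0$ or $P_1$, as the case may be. This proves the claim.

Now round $t_1,\ldots,t_m$ in turn, each time keeping the value $0$ or $1$ with smaller $\rho$. The final encoder is that of $C_0$ followed by a fixed permutation of $I$. This is a table, and its rate is at most $\cost(\pi_F)$.
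\end{proof}

\section{Finding the Best Spread Is NP-Hard}
\label{sec:np}

Unless $\mathrm P=\mathrm{NP}$, the table in Theorem \ref{thm:alg} cannot be required to be a spread.

\begin{theorem}
\label{thm:np}
Given rational $p_s$, counts $L_s$ in unary and a rational $r$, it is NP-complete to decide whether some spread has rate at most $r$. This remains true when $L$ is a power of $2$.
\end{theorem}

The idea is to give each symbol a single cell that carries almost all of its probability. That cell should be sent to a small state. In a spread, however, it has to wait behind all the earlier cells of its symbol, and this creates a packing problem.

\begin{proof}
The rate of a given spread can be computed in polynomial time, so the problem is in NP.

We reduce from \textsc{3-Partition}. An instance consists of integers $\alpha_1,\ldots,\alpha_{3m}$ strictly between $\beta/4$ and $\beta/2$, with sum $m\beta$. The question is whether they can be split into $m$ groups, each of sum $\beta$. This is NP-complete even when the numbers are written in unary \cite{GJ}.

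\medskip\noindent\emph{The construction.}
Let $M$ be the least power of $2$ that is at least $8m$, and let $N=mM+1$. Let $B$ be the least power of $2$ that is at least $N+\beta m(N+\beta)$. Set $g=\lfloor(B-N)/\beta\rfloor$ and $L=MB$. Since $g\ge m(N+\beta)$ and $B-g\beta<N+\beta$,
\begin{equation}
\label{eq:bins}
N+ig\beta\le iB<g(i\beta+1)\qquad(1\le i\le m).
\end{equation}

Let $W=3m^2\beta$ and $\varepsilon=1/(4W^3)$. For a symbol $s$, its \emph{cut} $b_s$ is the unique number of the form $2^kL_s$ in $(L,2L]$. The symbols are as follows.
\[
\begin{array}{l|l|l|l}
\text{symbol}&\text{probability}&\text{count}&\text{cut}\\\hline
\star&1-\gamma&1&2L\\
\text{marker }i\quad(1\le i\le m)&\varepsilon^2&M+i&L+iB\\
\text{job }j\quad(1\le j\le3m)&\alpha_j\varepsilon^3&2B+1-g\alpha_j&M(2B+1-g\alpha_j)\\
\text{filler}&\varepsilon^6&\text{the remainder of }L&\text{not needed}
\end{array}
\]
Here $\gamma\le W\varepsilon^2$ is the total probability of the symbols other than $\star$. The first three rows use fewer than $7mB$ states, so the filler has a positive count. Each job has count in $(3B/2,2B]$, so its cut exceeds $3L/2>L+mB$. The whole instance has polynomial size.

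For $z\in I$, $k_s(z)$ equals $k_s(L)$ if $z<b_s$ and $k_s(L)+1$ otherwise. So a spread with stationary distribution $\pi$ has rate $\sum_sp_sk_s(L)+X$, where
\[
X=\sum_{s\ne\star}p_s\,\pi\{z:z\ge b_s\}.
\]
Put $V=\beta m(m-1)/2$, and note that $V+1\le W$. We show that $X\le(V+\frac12)\varepsilon^5$ is attainable if and only if the partition exists.

Let $z_\star$ be the state belonging to $\star$. For $s\ne\star$, let $z_s$ be the state reached from $z_\star$ on symbol $s$. The states belonging to any symbol $s$ have total mass $p_s$. Hence
\begin{equation}
\label{eq:heavy}
\pi(z_\star)=1-\gamma,\qquad(1-\gamma)p_s\le\pi(z_s)\le p_s\quad(s\ne\star).
\end{equation}
From state $L$, marker $i$ uses the cell with $y=2M$, which is its $(M-i+1)$-th. Job $j$ uses the cell with $y=2B$, which is its $(g\alpha_j)$-th.

\medskip\noindent\emph{From a partition to a spread.}
Begin the word with $\star$, followed by $M-i+1$ copies of each marker $i$. This takes at most $N$ letters. Next write $g\alpha_j$ copies of each job $j$, one group after another. Finish the word arbitrarily.

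Now $z_\star=L$, and every marker $s$ has $z_s<L+B$. By (\ref{eq:bins}), every job $j$ in the first $i$ groups has $z_j<L+iB$. So $z_\star$ and the states $z_s$ of the markers and jobs contribute at most
\[
\sum_{i=1}^m\varepsilon^2\cdot(m-i)\beta\varepsilon^3=V\varepsilon^5
\]
to the marker and job terms of $X$. By (\ref{eq:heavy}), all other states have total mass at most $\gamma^2+\varepsilon^6$. The filler term of $X$ is at most $\varepsilon^6$. Therefore
\[
X\le V\varepsilon^5+\gamma(\gamma^2+\varepsilon^6)+\varepsilon^6
\le V\varepsilon^5+(W^3+2)\varepsilon^6\le(V+\tfrac12)\varepsilon^5 .
\]

\medskip\noindent\emph{From a spread to a partition.}
Suppose $X\le(V+\frac12)\varepsilon^5$. Then $z_\star<L+B$, since otherwise marker $1$ alone would contribute at least $(1-\gamma)\varepsilon^2>W\varepsilon^5$. In particular, $z_\star$ is below the cut of every job. From $z_\star$, job $j$ thus uses a cell with $y\ge2B$. Because the table is a spread, at least $g\alpha_j$ states of job $j$ are less than or equal to $z_j$.

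Let $A_i$ be the sum of $\alpha_j$ over the jobs with $z_j<L+iB$. We have just seen that $gA_i\le iB$, so $A_i\le i\beta$ by (\ref{eq:bins}). The marker terms and (\ref{eq:heavy}) give
\[
X\ge(1-\gamma)\varepsilon^5\sum_{i=1}^m(m\beta-A_i).
\]
If some $A_i<i\beta$, the right side is at least $(1-\gamma)(V+1)\varepsilon^5>(V+\frac12)\varepsilon^5$, which is impossible. So $A_i=i\beta$ for every $i$. The sets $\{j:L+(i-1)B\le z_j<L+iB\}$ are then the required groups.
\end{proof}

\section{Conclusion and Directions for Further Work}
\label{sec:conc}

Part 1 expressed the redundancy of a spread as an average of divergences along its dual chain. This proved the $O(L^{-2})$ rate conjectured by Duda and showed that the exponent $2$ is exact for every non-dyadic source. Part 2 showed that the best spread is NP-hard to find, although a table that is at least as good can be found in polynomial time.

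Several questions remain. The first is whether the $o(1)$ in Theorem \ref{thm:exponent} can be removed, so that $R(p,L)=\Theta(L^{-2})$ for every non-dyadic source.

The second concerns the counts. Those used in Section \ref{sec:np} are far from proportional to the probabilities. We do not know whether the problem stays hard when $|L_s-p_sL|\le1$, or when the counts may be chosen freely.

The third concerns tables that are not spreads. Theorem \ref{thm:exact} and our lower bounds do not cover them, and the table of Theorem \ref{thm:alg} is not claimed to be the best of them. How much can be gained by abandoning the order?

Finally, the algorithm solves $O(L)$ linear programs. That may be acceptable for a table designed once and then reused, but not for one built for each block of data. A fast combinatorial version would be of practical interest.

\begin{thebibliography}{99}

\bibitem{Blanes} I.~Blanes, M.~Hern\'andez-Cabronero, J.~Serra-Sagrist\`a and M.~W. Marcellin. Redundancy and optimization of tANS entropy encoders. \emph{IEEE Transactions on Multimedia}, 2021.

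\bibitem{DY19} D.~Dub\'e and H.~Yokoo. Fast construction of almost optimal symbol distributions for asymmetric numeral systems. In \emph{Proc. IEEE International Symposium on Information Theory}, 2019.

\bibitem{Duda09} J.~Duda. Asymmetric numeral systems. arXiv:0902.0271.

\bibitem{Duda13} J.~Duda. Asymmetric numeral systems: entropy coding combining speed of Huffman coding with compression rate of arithmetic coding. arXiv:1311.2540.

\bibitem{Duda21} J.~Duda. Encoding of probability distributions for asymmetric numeral systems. arXiv:2106.06438.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{GP} M.~J. Golin and A.~J.~L. Patupat. The Markov-chain polytope with applications to binary AIFV-$m$ coding. arXiv:2401.11622.

\bibitem{HV} P.~G. Howard and J.~S. Vitter. Arithmetic coding for data compression. \emph{Proceedings of the IEEE}, 82(6):857--865, 1994.

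\bibitem{Kos} D.~Kosolobov. Efficiency of ANS entropy encoders. arXiv:2201.02514.

\bibitem{Manne} A.~S. Manne. Linear programming and sequential decisions. \emph{Management Science}, 6(3):259--267, 1960.

\bibitem{MOA} A.~W. Marshall, I.~Olkin and B.~C. Arnold. \emph{Inequalities: Theory of Majorization and Its Applications}. Second edition, Springer, 2011.

\bibitem{Pieprzyk} J.~Pieprzyk, J.~Duda, M.~Paw{\l}owski, S.~Camtepe, A.~Mahboubi and P.~Morawiecki. The compression optimality of asymmetric numeral systems. \emph{Entropy}, 25(4):672, 2023.

\bibitem{Siegmund} D.~Siegmund. The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. \emph{Annals of Probability}, 4(6):914--924, 1976.

\bibitem{SDB} R.~S. Steiner, M.~De~Vita and E.~Bezati. Optimal tables for asymmetric numeral systems. arXiv:2504.18541.

\bibitem{YI26} H.~Yamamoto and K.~Iwata. Asymmetric encoding-decoding schemes for lossless data compression. arXiv:2601.10991.

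\bibitem{YD19} H.~Yokoo and D.~Dub\'e. Asymptotic optimality of asymmetric numeral systems. In \emph{Proc. Symposium on Information Theory and Its Applications}, 2019.

\end{thebibliography}

\end{document}
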